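\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{{\mathbb{P}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cQ}{{\mathcal{Q}}}
\newcommand{\Mor}{\overline{\rm NE}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Good rays from a normal bundle of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciliberto, Harbourne, Miranda and Ro\'e proved that, for every $n\ge 10$, the blow-up of the plane at $n$ very general points carries a \emph{good ray}, that is, a rational ray of self-intersection zero in the Mori cone containing no effective class. We give a short proof, which is the same for all $n$ and shows that $(n+3;n-5,4^{n-1})$ generates such a ray. It consists of a rescaling near a cubic curve, a change of basis for polynomials in one variable, and a count of zeros on an elliptic curve. As an application, the multiplicity vector $(n-5,4^{n-1})$ is stably non-special.
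\end{abstract}


\maketitle

\tableofcontents

\section*{Introduction}

Counting constants is the first way to decide whether a plane curve of degree $d$ can have multiplicities $m_1,\ldots,m_n$ at $n$ given points. If $d^2>m_1^2+\cdots+m_n^2$, the count produces a curve once the degree and the multiplicities are all multiplied by a large integer. If $d^2=m_1^2+\cdots+m_n^2$, its leading terms cancel and both outcomes occur. For example, nine points always lie on a cubic, whereas Nagata \cite{Nag59} proved that no curve of degree $4m$ has multiplicity $m$ at sixteen very general points, whatever $m\ge1$ is. His counterexample to Hilbert's 14-th problem rests on this fact.

Ciliberto, Harbourne, Miranda and Ro\'e \cite{CHMR} call a numerical datum that behaves like Nagata's a \emph{good ray}, and their main theorem is that good rays exist for all $n\ge 10$. They treat $n=10,11,12$ one at a time, by degenerating the plane to reducible surfaces, and then argue by induction from $n$ to $n+3$. The hard case is $n=10$.

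The purpose of this note is to prove their theorem by a single elementary computation. We put nine of the points on a smooth cubic, in such a way that its proper transform has normal bundle of order two, and we let the other points approach the cubic. In the limit the equation of a curve becomes a polynomial in the normal coordinate $w$. When this polynomial is written in the basis $(w-1)^j(w+1)^{a-j}$, the multiplicity conditions split into separate conditions on the coefficients. These prescribe all the zeros of each coefficient, in a way that is incompatible with its divisor class. The proof occupies \S\ref{sec:good}, and it needs nothing beyond semicontinuity of the rank of a matrix and the basic facts on divisors on curves and surfaces. Its debts to earlier work are listed in \S\ref{ssec:earlier}.

\section{Linear systems and good rays}

\subsection{Generalities}\label{ssec:gen}
We work over $\bbC$, with the notation of \cite{CHMR}. Let $X_n$ be the blow-up of $\bbP^2$ at very general points $x_1,\ldots,x_n$, with line class $L$, exceptional curves $E_i$ and canonical class $K_n$. The symbol $(d;m_1,\ldots,m_n)$ stands for the class $dL-\sum m_iE_i$, and exponents indicate repeated multiplicities. The sections of this class are the forms of degree $d$ with multiplicity at least $m_i$ at each $x_i$.

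These forms are the kernel of a matrix which depends algebraically on the points. So the dimension of the space they form is Zariski upper semicontinuous on the irreducible variety of $n$-tuples of distinct points. Since there are only countably many classes, we have:
\begin{itemize}
\item[(SC)] \emph{for each class, $h^0$ on $X_n$ is at most $h^0$ on the blow-up at any $n$ distinct points.}
\end{itemize}
The special points in (SC) may depend on the class.

The cone $\cQ_n$ of real classes $\xi$ with $\xi^2\ge0$ and $\xi\cdot L\ge 0$ lies in the Mori cone $\Mor(X_n)$, by Riemann--Roch. A \emph{good ray} is a rational ray on the boundary $\partial\cQ_n$ which contains no effective class. Thus an integral class $D$ generates a good ray exactly when
\[ D^2=0,\qquad D\cdot L>0,\qquad h^0(X_n,mD)=0\ \text{ for all integers } m\ge1 . \]
A class of positive degree with $m_1\ge\cdots\ge m_n\ge0$ is \emph{standard} if $m_1+m_2+m_3\le d$.

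\subsection{Earlier work}\label{ssec:earlier}
The good rays from which the induction of \cite[\S5]{CHMR} starts are generated by $(13;5,4^9)$, $(7;3,2^{10})$ and $(6;2^8,1^4)$. They are handled with the degeneration of \cite{CM98}, transversality of linear series on the double curve and, for the first one, a further modification of the central fibre called a $2$-throw. More good rays were found in \cite{CM21a,CM21b,CMR}. Nagata's conjecture itself has recently been proved by OpenAI \cite{OAI} (see \cite{Eck,Tev} for expositions), but it concerns the ray of $(\sqrt n;1^n)$, which is rational only when $n$ is a square.

We use no result from these papers. The following ideas, however, are not ours.
\begin{itemize}
\item Passing to the normal bundle of a curve is a standard degeneration, and Proposition \ref{prop:limit} is a version of it written in coordinates. The proof in \cite{OAI} also places nine points on a cubic and moves the others into its normal bundle. It continues differently, by colliding those points and degenerating theta functions.
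\item The closest method we know is Petrakiev's \cite{Pet}. To study homogeneous systems, he passes to a ruled surface over a plane curve and specializes the points to a curve of self-intersection zero on that surface. He concludes by means of semistable vector bundles. The curve $B$ below plays the part of his curve of self-intersection zero.
\item Proving emptiness by means of a non-trivial line bundle of degree zero on a curve goes back to Nagata \cite{Nag59}.
\item Our class is proportional to the reflection of $L-E_1$ in the hyperplane $K_n^\perp$. Dionne and Roth \cite{DR} construct nef classes of square zero on blow-ups of $\bbP^1\times\bbP^1$ by a reflection method, and we claim no novelty for the nefness of our class.
\end{itemize}
What we add is the choice of a normal bundle of order two, together with the expansion in Proposition \ref{prop:split} which this choice permits.

\section{Construction of good rays}\label{sec:good}

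\subsection{The theorem}\label{ssec:thm}

\begin{theorem}[Existence Theorem (ET)]\label{thm:main}
For every $n\ge10$ the class
\[ D_n=(n+3;\,n-5,\,4^{n-1}) \]
generates a good ray in $\Mor(X_n)$.
\end{theorem}

\begin{remark}\label{rem:main}
The rays of $D_{10}$ and $D_{11}$ are those of \cite{CHMR} for $n=10,11$. Like the examples given there, every $D_n$ is standard and has all its multiplicities positive. Moreover $D_n=-4K_n+(n-9)(L-E_1)$ and $L-E_1$ is nef, so $D_n\cdot E\ge4$ for every $(-1)$-curve $E$. Hence $D_n$ is not pulled back from a blow-up at fewer points, even after a Cremona transformation.
\end{remark}

The proof (see \S\ref{ssec:proof}) combines two propositions, for which we fix the following data:
\begin{itemize}
\item a smooth irreducible curve $\Gamma$ on a smooth projective surface $S$, its normal bundle $N$, and the total space $\rho:T\to\Gamma$ of $N$;
\item a line bundle $A$ on $S$, its restriction $M$ to $\Gamma$, and an integer $a\ge1$;
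\item points $q_1,\ldots,q_k\in T$, off the zero section, lying over distinct points $p_1,\ldots,p_k\in\Gamma$.
\end{itemize}
A section of $M\otimes N^{-j}$ is the same thing as a section of $\rho^*M$ which is homogeneous of degree $j$ on the fibres of $T$. We set
\[ W=\bigoplus_{j=0}^{a}H^0(\Gamma,M\otimes N^{-j})\ \subseteq\ H^0(T,\rho^*M), \]
and we let $W'\subseteq W$ be the subspace of sections with multiplicity at least $a$ at every $q_i$. The first proposition moves the problem from $S$ to $T$.

\begin{proposition}\label{prop:limit}
Assume $H^0(S,A-(a+1)\Gamma)=0$. Then there are distinct points $y_1,\ldots,y_k\in S$, with $y_i$ as close to $p_i$ as we wish, such that the sections of $A$ with multiplicity at least $a$ at every $y_i$ form a space of dimension at most $\dim W'$.
\end{proposition}

The second one describes $W'$ when $N$ has order exactly two in $\Pic(\Gamma)$. In this case we fix an isomorphism $N^{2}\cong\cO_\Gamma$ and consider the curve
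\[ B=\{q\in T:\ q\otimes q=1\}. \]
The projection $\pi:B\to\Gamma$ is an \'etale double cover. It is connected, since otherwise a component of $B$ would trivialize $N$. Its involution sends a vector $q$ to the opposite vector, which we denote by $\bar q$.

\begin{proposition}\label{prop:split}
Assume that $N$ has order two and that $q_1,\ldots,q_k\in B$. For every $s\in W'$ there are unique sections $c_0,\ldots,c_a\in H^0(B,\pi^*M)$ such that
\begin{equation}\label{eq:exp}
s(wq)=\sum_{j=0}^a c_j(q)\,(w-1)^j(w+1)^{a-j}\qquad\text{for all } q\in B,\ w\in\bbC .
\end{equation}
They determine $s$, and each $c_j$ vanishes on the divisor
\[ Z_j=(a-j)\sum_{i=1}^k q_i+j\sum_{i=1}^k\bar q_i , \]
which has degree $ka$.
\end{proposition}

\subsection{The rescaling}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Restriction to $\Gamma$ gives injections
\[ H^0(S,A-j\Gamma)/H^0(S,A-(j+1)\Gamma)\hookrightarrow H^0(\Gamma,M\otimes N^{-j}),\qquad 0\le j\le a. \]
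Lift a basis of each quotient. By the hypothesis we get a basis $\sigma_1,\ldots,\sigma_r$ of $H^0(S,A)$, where $\sigma_h$ vanishes along $\Gamma$ to some order $j_h\le a$, and the leading terms $s_h\in H^0(\Gamma,M\otimes N^{-j_h})$ are linearly independent in $W$.

Near each $p_i$, trivialize $A$ and take holomorphic coordinates $(z,u)$ centred at $p_i$ with $\Gamma=\{u=0\}$. Then $z$ and $v=du$ are coordinates on $T$. After multiplying $u$ by a constant, $q_i$ is the point $(z,v)=(0,1)$. If $\sigma_h=u^{j_h}g_h(z,u)$, then $s_h=v^{j_h}g_h(z,0)$. So the function
\[ t^{-j_h}\sigma_h(z,tv)=v^{j_h}g_h(z,tv) \]
is holomorphic near $(z,v,t)=(0,1,0)$ and equals $s_h$ for $t=0$. Let $J(t)$ be the matrix whose $h$-th column lists the Taylor coefficients of order less than $a$ of this function at $(z,v)=(0,1)$, for all $k$ charts. Its entries are continuous in $t$, hence $\dim\ker J(t)\le\dim\ker J(0)$ for small $t$.

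A vector $(\lambda_h)$ lies in $\ker J(0)$ if and only if $\sum\lambda_hs_h\in W'$. Thus $\dim\ker J(0)\le\dim W'$. For small $t\ne0$, let $y_i$ be the point $(z,u)=(0,t)$ of the $i$-th chart. Now $u=tv$ is a change of coordinates, so $(\lambda_h)$ lies in $\ker J(t)$ if and only if $\sum\lambda_ht^{-j_h}\sigma_h$ has multiplicity at least $a$ at every $y_i$. The assertion follows.
\end{proof}

\subsection{The change of basis}

\begin{proof}[Proof of Proposition \ref{prop:split}]
The map $B\times\bbC\to T$, $(q,w)\mapsto wq$, is an \'etale double cover, and the points over $q_i$ are $(q_i,1)$ and $(\bar q_i,-1)$. Hence the pull-back $s(wq)$ determines $s$ and has multiplicity at least $a$ at these points. It is a polynomial of degree at most $a$ in $w$, with coefficients in $H^0(B,\pi^*M)$. The polynomials $(w-1)^j(w+1)^{a-j}$, $0\le j\le a$, vanish to different orders at $w=1$, so they are a basis of the polynomials of degree at most $a$. This gives \eqref{eq:exp}.

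Put $\zeta=(w-1)/(w+1)$. Near $(q_i,1)$, the section \eqref{eq:exp} is a unit times $\sum c_j\zeta^j$, and $\zeta$ is a coordinate centred at $w=1$. Therefore $\ord_{q_i}c_j\ge a-j$. Near $(\bar q_i,-1)$, it is a unit times $\sum c_j(1/\zeta)^{a-j}$, and $1/\zeta$ is a coordinate centred at $w=-1$. Therefore $\ord_{\bar q_i}c_j\ge j$. The $2k$ points $q_i,\bar q_i$ are distinct, so $c_j$ vanishes on $Z_j$.
\end{proof}

\subsection{The proof of (ET)}\label{ssec:proof}
One has $D_n^2=(n+3)^2-(n-5)^2-16(n-1)=0$ and $D_n\cdot L>0$. Fix $m\ge1$ and set
\[ k=n-9\ge1,\qquad a=4m,\qquad b=km, \]
so that $ka=4b$ and $mD_n=(3a+b;a+b,a^{8+k})$. By (SC), it is enough to find $n$ distinct points for which this class has no sections.

Take a smooth plane cubic $\Gamma$ and a line bundle $N$ of order two on it. The bundle $\cO_\Gamma(3)\otimes N^{-1}$ has degree $9$, so it has a section vanishing at nine distinct points $x_1,\ldots,x_9$. Let $S$ be the blow-up of the plane at these points. The proper transform of the cubic, still denoted by $\Gamma$, has class $(3;1^9)$ and normal bundle $\cO_\Gamma(3)(-\sum x_i)\cong N$. The class $F=L-E_1$ is nef, and $F^2=\Gamma^2=0$, $F\cdot\Gamma=2$. Set
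\[ A=a\Gamma+bF=(3a+b;a+b,a^8). \]
Then $\deg M=2b$. Also $F\cdot(A-(a+1)\Gamma)=-2$, so the hypothesis of Proposition \ref{prop:limit} holds.

Choose distinct points $p_1,\ldots,p_k\in\Gamma$, off the exceptional curves, such that
\begin{equation}\label{eq:gen}
M^{2}\not\cong\cO_\Gamma\big(a(p_1+\cdots+p_k)\big).
\end{equation}
This is possible: multiplication by $a$ on an elliptic curve has finite fibres, so for fixed $p_1,\ldots,p_{k-1}$ only finitely many $p_k$ are excluded. Choose $q_i\in B$ over $p_i$.

We claim that $W'=0$. Otherwise Proposition \ref{prop:split} gives a non-zero section $c_j$ of $\pi^*M$ vanishing on $Z_j$. The curve $B$ is irreducible and $\deg\pi^*M=4b=ka=\deg Z_j$, so $\pi^*M\cong\cO_B(Z_j)$. Pushing divisor classes forward by $\pi$, we get $M^2\cong\cO_\Gamma(a\sum p_i)$, which contradicts \eqref{eq:gen}.

By Proposition \ref{prop:limit}, there are distinct points $y_1,\ldots,y_k\in S$, off the exceptional curves, such that no non-zero section of $A$ has multiplicity at least $a$ at all of them. In other words, $mD_n$ has no sections on the blow-up of the plane at $x_1,\ldots,x_9,y_1,\ldots,y_k$. \qed

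\section{An application to non-speciality}

\subsection{Stably non-special vectors}
A system on $X_n$ is \emph{non-special} if it is empty or its multiple points impose independent conditions. Following \cite{CHMR}, a vector $(m_1,\ldots,m_n)$ is \emph{stably non-special} (SNS) if $(d;xm_1,\ldots,xm_n)$ is non-special for all positive integers $d$ and $x$. This property is not part of (ET), but it is established in \cite[\S5.5]{CHMR} for the three initial examples. The computation above gives it for every $n$.

\begin{proposition}\label{prop:sns}
Let $n\ge10$, and let $a,b$ be positive integers with $(n-9)a=4b$. Then $(d;a+b,a^{n-1})$ is non-special for every $d$. In particular $(n-5,4^{n-1})$ is (SNS), and so is $(3,2^{10})$.
\end{proposition}

\begin{proof}
The class $(3a+b;a+b,a^{n-1})$ is a positive multiple of $D_n$, so by (ET) the system is empty for $d\le 3a+b$. Conditions which are independent in degree $d$ remain so in degree $d+1$, as one sees by multiplying by a linear form not vanishing at the points. So only $d=3a+b+1$ has to be considered. With $k=n-9$, the number of coefficients minus the number of conditions is then
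\[ \binom{3a+b+3}{2}-\binom{a+b+1}{2}-(8+k)\binom{a+1}{2}=3a+3 , \]
and we must show that $h^0\le 3a+3$.

Take $S$, $\Gamma$ and $F$ as in \S\ref{ssec:proof}, and any points $q_i\in B$ lying over distinct points $p_i$ off the exceptional curves. This time set $A=a\Gamma+bF+L$. Since $F\cdot(A-(a+1)\Gamma)=-1$, Proposition \ref{prop:limit} applies, and by (SC) it suffices to prove that $\dim W'\le3a+3$.

Now $\deg M=2b+3$, so $\pi^*M(-Z_j)$ has degree $6$ on the elliptic curve $B$. Hence each $c_j$ in \eqref{eq:exp} lies in a space of dimension $6$. The left side of \eqref{eq:exp} is unchanged by $(q,w)\mapsto(\bar q,-w)$, which gives
\[ c_{a-j}(q)=(-1)^a\,c_j(\bar q). \]
So $s\in W'$ is determined by the $c_j$ with $j\le a/2$. If $a$ is odd, this yields $\dim W'\le 6\cdot\frac{a+1}2=3a+3$. If $a$ is even, then $c_{a/2}$ is invariant under the involution, so it comes from a section of $M(-\frac a2\sum p_i)$, a bundle of degree $3$ on $\Gamma$. Thus $\dim W'\le6\cdot\frac a2+3=3a+3$ in this case too.

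For the last assertion, take $(a,b)=(4x,(n-9)x)$, and $(a,b)=(2x,x)$ when $n=11$.
\end{proof}

\end{document}
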